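\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The entropy per coordinate of a convex measure is sharply constrained by its covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the densities $\varphi^{-\beta}$ on $\R^n$ with $\varphi$ convex and $\beta>n+2$, the range in which they all have a covariance matrix. Bobkov and Madiman proved that the Pareto distribution has the largest entropy in this class when the maximal density value is given. We prove that it has the smallest entropy when the covariance is given, provided that $\beta$ is an integer or exceeds a universal constant. This covers all $\beta>n+2$ in every sufficiently high dimension. For all $n$ and $\beta>n+2$, we show that the Pareto distribution maximizes the isotropic constant, and we find the optimal dimension-free range of the entropy per coordinate relative to the normal law with the same covariance. The extremizers are unique up to affine maps. The log-concave case, recently settled by OpenAI, is an ingredient of the proofs.
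\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^n$ with density $f$. We write $h(X)=-\int f\log f$ for its entropy and $\|f\|$ for the essential supremum of $f$. Bobkov and Madiman \cite{BM} showed that if $f$ is log-concave, then
\begin{equation}\label{bm}
\log\|f\|^{-1}\le h(X)\le n+\log\|f\|^{-1}.
\end{equation}
Thus $h(X)/n$ is within $1/2$ of its value for a normal vector with the same maximal density. They also treated the heavy-tailed densities
\begin{equation}\label{class}
f(x)=c\,\varphi(x)^{-\beta},\qquad x\in\Omega,
\end{equation}
where $\varphi$ is positive and convex on an open convex set $\Omega\subset\R^n$. For $\beta>n$ these are the densities of Borell's $\kappa$-concave measures, with $\kappa=-1/(\beta-n)$ \cite{Bor75}. The classes shrink as $\beta$ grows, and each contains all log-concave densities. A distinguished member is the Pareto vector $P$, with density
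\[
f_P(x)=(\beta-1)\cdots(\beta-n)\,(1+x_1+\dots+x_n)^{-\beta},\qquad x_i>0 .
\]
It was proved in \cite{BM} for $\beta\ge n+1$, and by Fradelizi, Li and Madiman \cite{FLM} for all $\beta>n$, that $P$ maximizes $h(X)+\log\|f\|$. When $\beta-n$ is fixed, the resulting range for $h(X)/n$ grows like $\log n$.

One may instead match $X$ with the normal vector $Z$ having the same covariance matrix, and ask for a bound on
\[
D(X)=h(Z)-h(X)=\tfrac12\log\big[(2\pi e)^n\det\Cov(X)\big]-h(X)\ge0 .
\]
For log-concave $X$, a bound of order $n$ is equivalent to the hyperplane conjecture \cite{BM}, which Klartag and Lehec \cite{KL} proved using an estimate of Guan. The sharp bound was obtained on the line by Melbourne, Nayar and Roberto \cite{MNR}, formulated in general by Fradelizi and Mar\'in Sola \cite{FMS}, and established in a recent preprint of OpenAI. (See Kipp and Milman \cite{KM} for a short proof with a weaker constant, and for the symmetric case.)

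\begin{thm}[{\cite[Theorem 1.2]{OAI}}]\label{thm:oai}
If $Y$ has a log-concave density on $\R^n$, then
\[
h(Y)\ge n+\tfrac12\log\det\Cov(Y),
\]
with equality if and only if $Y$ is an invertible affine image of a vector of independent standard exponential variables.
\end{thm}

Our purpose is to find the sharp bound for the classes \eqref{class}. We assume throughout that $\beta>n+2$, since otherwise $P$ has infinite variance.

\begin{thm}\label{thm:main}
There is a universal constant $\beta_*$ with the following property. Let $X$ have a density of the form \eqref{class} with $\beta>n+2$, where $\beta$ is an integer or $\beta\ge\beta_*$. Then $D(X)\le D(P)$, with equality if and only if $X$ is an invertible affine image of $P$.
\end{thm}

In particular, there is no restriction on $\beta>n+2$ once $n\ge\beta_*$. The theorem turns the Pareto comparison of \cite{BM} into the two-sided estimate
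\begin{equation}\label{chain}
\frac12\log\frac{\det\Cov(X)}{\det\Cov(P)}\ \le\ h(X)-h(P)\ \le\ \log\frac{\|f_P\|}{\|f\|},
\end{equation}
in which both bounds are attained by the same distribution. The inequality of Theorem~\ref{thm:oai} is the limit of the left inequality as $\beta\to\infty$.

The two ends of \eqref{chain} can be compared without any exception. Recall that the isotropic constant is $L_f=\|f\|^{1/n}(\det\Cov(X))^{1/(2n)}$.

\begin{thm}\label{thm:iso}
For all $n\ge1$ and all real $\beta>n+2$, every density of the form \eqref{class} satisfies
\[
L_f^{2n}\le L_{f_P}^{2n}=\frac{(\beta-1)\,[(\beta-1)\cdots(\beta-n)]^2}{(\beta-n-1)^{n+1}(\beta-n-2)^n},
\]
with equality if and only if $X$ is an invertible affine image of $P$.
\end{thm}

Bobkov \cite{Bob10} had related the slicing problem for convex measures to that for convex bodies, with non-sharp constants. We know of no earlier sharp multidimensional bound for a finite $\beta$.

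The two theorems together give a Gaussian comparison on the whole range. With $\psi=\Gamma'/\Gamma$, put
\[
\gamma(k)=\frac12\log\frac{2\pi}{e}+\psi(k)-\frac12\log\big[(k-1)(k-2)\big],\qquad k>2 .
\]

\begin{cor}\label{cor:gauss}
Let $X$ have a density of the form \eqref{class} with $\beta=n+k$, $k>2$, and let $Z$ be normal with the same covariance matrix. Then, for a universal constant $C$,
\[
\frac1n h(Z)-\gamma(k)-\frac Cn\ \le\ \frac1n h(X)\ \le\ \frac1n h(Z).
\]
For no $k$ can $\gamma(k)$ be replaced by a smaller number.
\end{cor}

Since $\gamma(3)=0.995\ldots$, the entropy per coordinate has a range of less than $1$ for all $\beta\ge n+3$ in high dimension. This is the range that \eqref{bm} gives for log-concave vectors.

The paper is organized as follows. Section~\ref{sec:lift} attaches to $\varphi$ a log-concave function of $n+1$ variables and bounds the covariance of $X$ through it. This leads quickly to Theorem~\ref{thm:iso} in Section~\ref{sec:iso}, and to the integer case of Theorem~\ref{thm:main} in Section~\ref{sec:int}. Non-integer exponents are the main difficulty. For these we compare parallel sections of the log-concave function in Section~\ref{sec:sections}, and complete the proof in Section~\ref{sec:real}. Section~\ref{sec:disc} discusses what remains open. The letters $c,C$ denote positive universal constants that may change from line to line.

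\section{Convex measures and log-concave functions}\label{sec:lift}

Besides \eqref{bm} and Theorem~\ref{thm:oai}, we use Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}, and the next two results. A random vector is called isotropic if it has mean zero and identity covariance.

\begin{prop}[Borell \cite{Bor73}; see also \cite{FLM}]\label{prop:borell}
If $w$ is log-concave on $(0,\infty)$ and $0<\int w<\infty$, then $p\mapsto\log\big[\Gamma(p)^{-1}\int_0^\infty t^{p-1}w(t)\,dt\big]$ is concave on $(0,\infty)$.
\end{prop}

\begin{prop}[Klartag \cite{Kla23}]\label{prop:poinc}
If $\xi$ is an isotropic log-concave vector in $\R^n$ and $F$ is locally Lipschitz, then $\Var F(\xi)\le K\,\E|\nabla F(\xi)|^2$, where $K=C\log(n+1)\ge1$.
\end{prop}

Extend $\varphi$ to a lower semicontinuous convex function on $\R^n$, infinite outside $\overline\Omega$. It grows at least like a positive multiple of $1+|x|$ \cite{Bob07}, so $I(q)=\int\varphi^{-q}dx$ is finite for $q>n$. Set
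\[
k=\beta-n,\qquad m=k-2>0 .
\]
The function
\[
g(y,t)=e^{-t\varphi(y/t)},\qquad y\in\R^n,\ t>0,
\]
is log-concave, and hence so is $w(t)=\int g(y,t)\,dy=t^n\int e^{-t\varphi}dx$. By Proposition~\ref{prop:borell}, the real-analytic function
\[
\Lambda(p)=\log\Big[\frac1{\Gamma(p)}\int_0^\infty t^{p-1}w(t)\,dt\Big]=\log\frac{\Gamma(n+p)\,I(n+p)}{\Gamma(p)}
\]
is concave on $(0,\infty)$. This construction appears in \cite{FLM}; related cone constructions are applied to isotropic constants in \cite{Kla18,FMS}.

For the Pareto function $\varphi=1+x_1+\dots+x_n$ on the positive orthant, $w(t)=e^{-t}$ and $\Lambda\equiv0$. Since $h(X)=\log I(\beta)-\beta I'(\beta)/I(\beta)$, it follows that in general
\begin{equation}\label{ent}
h(X)-h(P)=\Lambda(k)-\beta\Lambda'(k).
\end{equation}
Replacing $\varphi(x)$ by $a\varphi(x/b)$ with $a,b>0$ only dilates $X$, and adds $n\log b-(n+p)\log a$ to $\Lambda(p)$. We may therefore add any affine function to $\Lambda$.

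For $p>0$, let $Q_p=(Y,T)$ have density proportional to $t^{p-1}g(y,t)$. A change of variables shows that $S=T\varphi(Y/T)$ has the Gamma distribution with shape $n+p$, and is independent of $Y/T$, whose density is proportional to $\varphi^{-(n+p)}$. A linear functional $L(Q_p)$ is the product of $S$ with a function of $Y/T$. Hence $(\E L)^2\le\frac{(\E S)^2}{\E S^2}\E L^2=\frac{n+p}{n+p+1}\E L^2$, that is,
\begin{equation}\label{lin}
(\E L(Q_p))^2\le(n+p)\Var L(Q_p).
\end{equation}
Writing $z^{\otimes2}=zz^{\mathsf T}$, define for $a,v\in\R^n$ the matrix
\[
M=M(a,v)=\frac1{\Gamma(m)}\int_0^\infty\!\!\int t^{m-1}(y-a-tv)^{\otimes2}g(y,t)\,dy\,dt .
\]

\begin{lem}\label{lem:det}
For all $a,v\in\R^n$,
\begin{equation}\label{det1}
\frac{\det\Cov(X)}{\det\Cov(P)}\le\frac{\det\Cov(Q_m)}{m}\,e^{(n+1)(\Lambda(m)-\Lambda(k))}\le e^{-n\Lambda(k)}\det M .
\end{equation}
\end{lem}

\begin{proof}
Let $Q_m=(Y,T)$. When its law is reweighted by $T^2$, the vector $Y/T$ has the law of $X$. So $\E Q_m^{\otimes2}=\E T^2\cdot\E(X,1)^{\otimes2}$, and
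\[
(\E T^2)^{n+1}\det\Cov(X)=\det\E Q_m^{\otimes2}\le(n+m+1)\det\Cov(Q_m),
\]
because \eqref{lin} says that $\langle\Cov(Q_m)^{-1}\E Q_m,\E Q_m\rangle\le n+m$. Now
\[
\E T^2=m(m+1)e^{\Lambda(k)-\Lambda(m)},\qquad \det\Cov(P)=\frac{n+m+1}{(m+1)^{n+1}m^n}
\]
(see the Appendix), which gives the first inequality.

By the concavity of $\Lambda$, $(\E T)^2=m^2e^{2\Lambda(m+1)-2\Lambda(m)}\ge\frac m{m+1}\E T^2$. Hence $\Var T\le me^{\Lambda(k)-\Lambda(m)}$. The second inequality follows, since
\[
\det\Cov(Q_m)\le\Var T\cdot\det\Cov(Y-Tv)\le\Var T\cdot e^{-n\Lambda(m)}\det M .\qedhere
\]
\end{proof}

Let $\ell(p)=\Lambda(k)+(p-k)\Lambda'(k)$ be the tangent to $\Lambda$ at $k$, and put
\[
\cE=2D(P)-2D(X),\qquad \eta=\ell(1)-\Lambda(1)\ge0 .
\]
Neither quantity changes when an affine function is added to $\Lambda$. We aim to prove $\cE\ge0$. By \eqref{ent} and \eqref{det1}, for all $a,v$,
\begin{equation}\label{E}
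\cE\ge n\ell(m)+2\ell(0)-\log\det M .
\end{equation}

\section{Isotropic constants of convex measures}\label{sec:iso}

The proof of Theorem~\ref{thm:iso} replaces $f$ by a log-concave function of the same number of variables, in the spirit of Ball's passage from functions to bodies \cite{Ball,Bob10}.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
After a translation, and after multiplying $\varphi$ by a constant, assume $\min\varphi=\varphi(0)=1$. Then $\|f\|=e^{-\Lambda(k)}\|f_P\|$. By convexity,
\[
q(y,t)=e^tg(y,t)=\exp\{-t(\varphi(y/t)-1)\}
\]
is non-decreasing in $t$. Also $q\le1=q(0,t)$. If $\Gamma_p$ denotes a Gamma variable of shape $p$, then
\[
g_p(y):=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}g(y,t)\,dt=\E\,q(y,\Gamma_p),
\]
so that $g_m\le g_k$. As $k>1$, the function $g_k$ is log-concave. Its integral is $e^{\Lambda(k)}$, and $\|g_k\|=g_k(0)=1$.

Let $Y$ have density $e^{-\Lambda(k)}g_k$, and take $a=\E Y$, $v=0$. In the order of symmetric matrices,
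\begin{equation}\label{mono}
M=\int(y-a)^{\otimes2}g_m(y)\,dy\le e^{\Lambda(k)}\Cov(Y).
\end{equation}
Lemma~\ref{lem:det}, Theorem~\ref{thm:oai} and \eqref{bm} give in turn
\[
\log\frac{\det\Cov(X)}{\det\Cov(P)}\le\log\det\Cov(Y)\le2h(Y)-2n\le2\Lambda(k),
\]
which is $L_f\le L_{f_P}$.

If equality holds, it holds in \eqref{mono}, so $g_m=g_k$ a.e. Then $q(y,\cdot)$ is constant for almost every $y$, and $t=1$ yields $e^{1-\varphi}=g_k$ a.e. Equality also holds in Theorem~\ref{thm:oai} for $Y$. Since $\|g_k\|=1$, in suitable affine coordinates $g_k(x)=e^{-(x_1+\dots+x_n)}$ on the positive orthant and $g_k=0$ elsewhere. Thus $\varphi$ is the Pareto function. The converse follows from the affine invariance of $L_f$.
\end{proof}

Without Theorem~\ref{thm:oai}, the same argument gives $L_f\le L_n L_{f_P}$, where $L_n$ is the largest isotropic constant of a log-concave density on $\R^n$.

\section{Integer exponents}\label{sec:int}

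We first observe that the dimension can be raised while $\beta$ stays fixed.

\begin{lem}\label{lem:raise}
Suppose $\beta>n+3$. Define the convex function $\varphi_1(x,r)=r\varphi(x/r)$ on $\R^n\times(1,\infty)$. The density proportional to $\varphi_1^{-\beta}$ on $\R^{n+1}$ has the same value of $\cE$ as $f$, and its function $\Lambda$ is $\Lambda_1(p)=\Lambda(p+1)$.
\end{lem}

\begin{proof}
The last claim follows from $\int\varphi_1^{-q}=I(q)/(q-n-1)$. The new density is that of $X_1=(RX,R)$, where $R$ is independent of $X$ and has density proportional to $r^{n-\beta}$ on $(1,\infty)$. We have $\E R^2<\infty$ and
\[
h(X_1)=h(X)+h(R)+n\E\log R,\qquad \det\Cov(X_1)=\Var R\cdot(\E R^2)^n\det\Cov(X);
\]
the second identity is seen by applying the shear $(x,r)\mapsto(x-r\E X,r)$. So $D(X_1)-D(X)$ depends only on $n$ and $\beta$. For $X=P$, the vector $X_1$ is a translate of the Pareto vector in $\R^{n+1}$.
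\end{proof}

Repeated use of the lemma reduces the problem to dimension $\lceil\beta\rceil-3$, where $0<m\le1$.

The vector $Q_1$ has the log-concave density $e^{-\Lambda(1)}g$ on $\R^{n+1}$, with entropy $\Lambda(1)+\E S=\Lambda(1)+n+1$. By Theorem~\ref{thm:oai},
\begin{equation}\label{Q1}
\log\det\Cov(Q_1)\le2\Lambda(1).
\end{equation}

\begin{prop}\label{prop:int}
If $m=1$, then $\cE\ge\beta\eta$.
\end{prop}

\begin{proof}
Normalize so that $\ell\equiv0$. Then $h(X)=h(P)$ and $\Lambda(1)=-\eta$. The first inequality in \eqref{det1} and \eqref{Q1} give $-\cE\le(n+3)\Lambda(1)=-\beta\eta$.
\end{proof}

\section{Comparison of parallel sections}\label{sec:sections}

When $0<m<1$, the vector $Q_m$ need not be log-concave, and we shall apply Theorem~\ref{thm:oai} to the sections of $g$. Let $Y_t$ have density $g(\cdot,t)/w(t)$, and write
\[
W=\log w,\qquad H(t)=W(t)-tW'(t).
\]
The function $H$ is non-decreasing because $W$ is concave. Since $W'(t)=n/t-\E\varphi(Y_t/t)$, we have $h(Y_t)=n+H(t)$. Therefore
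\begin{equation}\label{slice}
\log\det\Cov(Y_t)\le2H(t).
\end{equation}
The matrix $M$ is an average over the sections, and an average of positive matrices can have a much larger determinant than any of them. So we must also control how the shape of $Y_t$ varies with $t$.

Call $\varphi$ \emph{regular} if $\Omega$ is bounded with smooth boundary and $\varphi\in C^\infty(\overline\Omega)$. The next lemma combines the Bochner computation from Nguyen's local proof of Pr\'ekopa's theorem \cite{Ngu} with the contact set argument of the Alexandrov--Bakelman--Pucci method, as used by Cabr\'e, Ros-Oton and Serra \cite{CRS}.

\begin{lem}\label{lem:abp}
Let $\varphi$ be regular, let $s>0$, and put $w_0(t)=w(s)e^{(t-s)W'(s)}$. There is a smooth map $V:s\overline\Omega\to\R^n$ with
\[
\E\|\nabla V(Y_s)\|_{\HS}^2\le-W''(s),
\]
such that for every $t>0$ and every Borel function $F\ge0$,
\begin{equation}\label{dom}
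w(t)\,\E F(Y_t)\le w_0(t)\,\E F\big(Y_s+(t-s)V(Y_s)\big).
\end{equation}
\end{lem}

\begin{proof}
Replacing $\varphi(x)$ by $s\varphi(x/s)$ turns $g(y,t)$ into $g(y,st)$, so we may take $s=1$. With expectations taken under the law of $Y_1$, we have $W'(1)=n-\E\varphi$ and $W''(1)=\Var\varphi-n$. Let $u\in C^\infty(\overline\Omega)$ solve the Neumann problem
\[
\mathcal Lu:=\Delta u-\langle\nabla\varphi,\nabla u\rangle=\E\varphi-\varphi\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega,
\]
and put $V(x)=x-\nabla u(x)$. Since $\varphi$ and $\Omega$ are convex, the weighted Reilly formula \cite{KoM} gives $\E\|\nabla^2u\|_{\HS}^2\le\E(\mathcal Lu)^2=\Var\varphi$. Integrating by parts,
\[
\E\Delta u=\E\langle\nabla\varphi,\nabla u\rangle=-\E\,\varphi\mathcal Lu=\Var\varphi .
\]
Hence $\E\|\Id-\nabla^2u\|_{\HS}^2\le n-\Var\varphi$, which is the first assertion.

Fix $t>0$ and put $\tau=1/t-1$. Given $x'\in\Omega$, let $x$ minimize $\frac12|x-x'|^2+\tau u(x)$ over $\overline\Omega$. On $\partial\Omega$, the outer normal derivative of this function is $\langle x-x',\nu\rangle>0$. So the minimizer lies in $\Omega$, and satisfies
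\[
x'=x+\tau\nabla u(x),\qquad\Id+\tau\nabla^2u(x)\ge0 .
\]
Let $A$ be the set of $x\in\Omega$ with $x+\tau\nabla u(x)\in\Omega$ and $\Id+\tau\nabla^2u(x)\ge0$. We have shown that
\[
\Psi(x)=t\,(x+\tau\nabla u(x))=x+(t-1)V(x)
\]
maps $A$ onto $t\Omega$. On $A$, the inequality $\lambda\le e^{\lambda-1}$ for the eigenvalues gives $0\le\det\nabla\Psi\le e^{(t-1)(n-\Delta u)}$. By convexity and the equation for $u$,
\[
t\varphi(\Psi/t)\ge t\varphi+(1-t)\langle\nabla\varphi,\nabla u\rangle=\varphi+(1-t)(\Delta u-\E\varphi).
\]
Thus $g(\Psi,t)\det\nabla\Psi\le e^{-\varphi}e^{(t-1)W'(1)}$ on $A$. Multiplying by $F(\Psi)$ and using the area formula, we obtain \eqref{dom}.
\end{proof}

By \eqref{dom}, $Y_t$ arises from $Y_s$ by a displacement followed by a bounded reweighting. Either operation can change second moments to first order. The next lemma shows that the first-order change is accounted for by the determinant, which \eqref{slice} controls.

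\begin{lem}\label{lem:pert}
Let $\xi$ be an isotropic log-concave vector in $\R^n$. On the same probability space, let $\zeta$ be a random vector and $G\ge0$ a random variable with $\E G=1$. Let $\xi'$ have the law of $\xi+\zeta$ under the measure with density $G$, and suppose that $\varepsilon^2=K\Var G+\E\,G|\zeta|^2$ is finite. Then
\[
\E|\xi'|^2\le n+\big(\log\det\Cov(\xi')\big)_++43\sqrt n\,\varepsilon^2 .
\]
\end{lem}

\begin{proof}
Let $B$ be symmetric with $\|B\|_{\HS}=1$. By Proposition~\ref{prop:poinc}, $\Var\langle B\xi,\xi\rangle\le4K$, so $|\E(G-1)\langle B\xi,\xi\rangle|\le2\varepsilon$. This means that $\|\E\,G\xi^{\otimes2}-\Id\|_{\HS}\le2\varepsilon$. Consequently
\[
|\E\,G\langle B\xi,\zeta\rangle|\le\varepsilon\,(\E\,G|B\xi|^2)^{1/2}\le\varepsilon\sqrt{1+2\varepsilon},
\qquad|\E\,G\langle B\zeta,\zeta\rangle|\le\varepsilon^2 .
\]
Adding these bounds,
\[
\|\E\,\xi'^{\otimes2}-\Id\|_{\HS}\le4\varepsilon+3\varepsilon^2 .
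\]
If $\varepsilon\ge1/10$, this gives $\E|\xi'|^2\le n+43\sqrt n\,\varepsilon^2$.

Now let $\varepsilon<1/10$. We have $|\E\xi'|\le(\Var G)^{1/2}+(\E\,G|\zeta|^2)^{1/2}\le\sqrt2\,\varepsilon$, so $\|\Cov(\xi')-\Id\|_{\HS}\le4.5\,\varepsilon<1/2$. Apply the inequality $x\le\log(1+x)+x^2$, valid for $|x|\le1/2$, to the eigenvalues of $\Cov(\xi')-\Id$. This yields $\E|\xi'|^2\le n+\log\det\Cov(\xi')+23\varepsilon^2$.
\end{proof}

\section{Entropy for non-integer exponents}\label{sec:real}

In this section we prove the following counterpart of Proposition~\ref{prop:int}. All constants are uniform in $m\in(0,1)$.

\begin{prop}\label{prop:real}
There is a universal $n_0$ such that $\cE\ge n\eta/4$ whenever $n\ge n_0$ and $0<m<1$.
\end{prop}

We begin with an estimate that suffices when $\eta$ is not small.

\begin{lem}\label{lem:crude}
If $0<m<1$, then $\cE\ge n\eta-C\sqrt{Kn}$.
\end{lem}

\begin{proof}
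Normalize so that $\Lambda(1)=\Lambda(2)=0$, and write $Q_1=(Y,T)$. By concavity, $\Lambda\le0$ outside $[1,2]$. Hence $\E T=1$, $\Var T\le1$ and $\E T^{-1/2}\le\sqrt\pi$. By \eqref{lin}, $\Var T\ge1/(n+1)$.

Choose $a,v$ so that $Y-a-Tv$ is centered and uncorrelated with $T$, and let $B$ be its covariance matrix. By \eqref{Q1}, $\det B=\det\Cov(Q_1)/\Var T\le n+1$. The vector $\xi=B^{-1/2}(Y-a-Tv)$ is isotropic and log-concave.

Let $F_1,\dots,F_{2n}$ be the functions $(\xi_i)_+^2$ and $(-\xi_i)_+^2$, regarded as log-concave functions of $(y,t)$. Put $a_j=\E F_j\le1$ and $b_j=\E\,TF_j$. Proposition~\ref{prop:borell}, applied to $t\mapsto\int F_jg\,dy$ at the points $m<1<2$, gives
\[
\frac1{\Gamma(m)}\iint t^{m-1}F_j\,g\le a_j\Big(\frac{a_j}{b_j}\Big)^{1-m}\le a_j+\frac{(a_j-b_j)_+}{b_j}.
\]
The equivalence of moments of log-concave variables gives $\E\sqrt{F_j}=\frac12\E|\xi_i|\ge c$. By H\"older's inequality, $\E\sqrt{F_j}\le b_j^{1/4}a_j^{1/4}(\E T^{-1/2})^{1/2}$. Hence $b_j\ge c$.

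Let $F$ be the sum of those $F_j$ for which $a_j>b_j$. As a function of $\xi$ it satisfies $|\nabla F|\le2|\xi|$. By Proposition~\ref{prop:poinc},
\[
\sum_j(a_j-b_j)_+=\E(1-T)F\le(\Var F)^{1/2}\le2\sqrt{Kn}.
\]
Summing over $j$, we get $\tr(B^{-1}M)\le n+C\sqrt{Kn}$, and so
\[
\log\det M\le\log\det B+\tr(B^{-1}M)-n\le C\sqrt{Kn}.
\]
Finally, $\Lambda'(k)\le0$ since $k>2$. Thus $\ell(0)\ge\ell(m)\ge\ell(1)=\eta$, and \eqref{E} completes the proof.
\end{proof}

For small $\eta$, we look for a section at which $w$ is nearly exponential, with an error that is linear in $\eta$.

\begin{lem}\label{lem:s}
Let $0<m<1$, normalize so that $\ell\equiv0$, and write $w(t)=e^{-t-U(t)}$. There is a universal $\eta_0>0$ such that, if $\eta\le\eta_0$, then some $s\in[4,5]$ satisfies
\[
|U(s)|+|U'(s)|+U''(s)\le C\eta .
\]
\end{lem}

\begin{proof}
The function $U$ is smooth and convex, and we may assume $U\not\equiv0$. The difference $r(t)=e^{-t}-w(t)$ has the same sign as $U$. The relations $\Lambda(k)=\Lambda'(k)=0$ and $\Lambda(1)=-\eta$ read
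\[
\int t^{k-1}r\,dt=\int t^{k-1}\log t\cdot r\,dt=0,\qquad\int r\,dt=1-e^{-\eta}\le\eta .
\]
The first two force $r$ to change sign at least twice. By convexity, $\{U<0\}=(t_1,t_2)$ with $0<t_1<t_2<\infty$.

Choose $\chi(t)=1-t^{k-1}(\alpha_0+\alpha_1\log t)$ vanishing at $t_1$ and $t_2$. Since $t^{1-k}\chi(t)$ is a convex function of $\log t$, we have $\chi r\ge0$ everywhere. Therefore
\[
\int|\chi|\,|r|\,dt=\int r\,dt\le\eta .
\]
The functions $1$, $t^{k-1}$, $t^{k-1}\log t$ are linearly independent on every interval. By compactness in $k\in[2,3]$, the integral of $|\chi|$ over each of $[1,2]$, $[3,4]$, $[5,6]$, $[7,8]$ is at least $c$, whatever $\alpha_0,\alpha_1$ may be. Each of these intervals thus contains a point where $|r|\le C\eta$, and hence $|U|\le C\eta$ if $\eta_0$ is small. By convexity, $|U|+|U'|\le C\eta$ on $[4,5]$. The mean value theorem provides $s\in[4,5]$ with $U''(s)=U'(5)-U'(4)\le C\eta$.
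\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We may assume that $\varphi$ is regular. Indeed, exhaust $\Omega$ by smooth bounded convex sets compactly contained in it, and on these convolve $\varphi$ with even mollifiers of small support. The approximants are at least $\varphi$, by Jensen's inequality. Dominated convergence then applies to the covariance and to $I(q)$ for all $q>n$. Since $I$ is convex, $I'(\beta)$ converges too. So $\cE$ and $\eta$ converge.

Fix a small universal $\eta_0\le1$. If $\eta>\eta_0$, the assertion for large $n$ follows from Lemma~\ref{lem:crude}. So let $\eta\le\eta_0$, and normalize so that $\ell\equiv0$. Then $\Lambda$ is non-decreasing on $(0,k]$, and
\begin{equation}\label{b}
b:=1-e^{\Lambda(m)}\ge1-e^{-\eta}\ge\eta/2 .
\end{equation}
By \eqref{E}, it is enough to find $a,v$ with $\log\det M\le-nb/2$.

Take $s$ from Lemma~\ref{lem:s}. The function $w_0\ge w$ of Lemma~\ref{lem:abp} is $w_0(t)=e^{\theta-\alpha t}$, where $\theta=H(s)=sU'(s)-U(s)$ and $\alpha=1+U'(s)$. Thus $|\theta|+|\alpha-1|\le C\eta$. For $\eta_0$ small, it follows that
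\begin{equation}\label{w0}
\frac1{\Gamma(p)}\int_0^\infty t^{p-1}w_0\,dt=e^\theta\alpha^{-p}\le1+C\eta,\qquad0<p\le3 .
\end{equation}
After a volume-preserving linear change of $x$, which does not affect $w$, we have $\Cov(Y_s)=\sigma^2\Id$. By \eqref{slice},
\[
d:=2\theta-2n\log\sigma\ge0 .
\]
Let $V$ be given by Lemma~\ref{lem:abp}, and put
\[
v=\E V(Y_s),\qquad a=\E Y_s-sv,\qquad\xi_t=\frac{Y_t-a-tv}\sigma,\qquad\zeta=\frac{V(Y_s)-v}\sigma .
\]
The vector $\xi_s$ is isotropic and log-concave. Applying Proposition~\ref{prop:poinc} to the coordinates of $V$, we get $\E|\zeta|^2\le KU''(s)\le CK\eta$.

By \eqref{dom} and the Radon--Nikodym theorem, $\xi_t$ has the law of $\xi_s+(t-s)\zeta$ under a density $G\le w_0(t)/w(t)$. In particular $\Var G\le w_0(t)/w(t)-1$. By \eqref{slice}, $\log\det\Cov(\xi_t)\le d+2(H(t)-\theta)$. Lemma~\ref{lem:pert} therefore gives, for every $t>0$,
\[
w\,\E|\xi_t|^2\le(n+d)\,w+2(H-\theta)_+\,w+CK\sqrt n\,\big[w_0-w+\eta\,(t-s)^2w_0\big].
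\]
Integrate this against $t^{m-1}dt/\Gamma(m)$. Using \eqref{w0} and the monotonicity of $H$, we obtain
\begin{equation}\label{trace}
\sigma^{-2}\tr M\le(n+d)(1-b)+2J+CK\sqrt n\,(b+\eta),\qquad
J=\frac1{\Gamma(m)}\int_s^\infty t^{m-1}(H-\theta)\,w\,dt .
\end{equation}

To bound $J$, write $w=w_0e^{-\delta}$, where $\delta\ge0$ and $\delta(s)=0$. Then $H-\theta=t\delta'-\delta\le t\delta'$. An integration by parts gives
\[
\Gamma(m)J\le\int_s^\infty t^mw_0\,(1-e^{-\delta})'\,dt\le\alpha\int_0^\infty t^m(w_0-w)\,dt .
\]
By \eqref{w0} and $\Lambda(m+1)\ge\Lambda(1)=-\eta$, the right side is at most $C\eta\,\Gamma(m+1)$. Hence $J\le C\eta$.

Combining this with \eqref{b} and \eqref{trace},
\[
\log\det M\le2n\log\sigma+\sigma^{-2}\tr M-n\le2\theta-(n+d)\,b+CK\sqrt n\,b\le-\big(n-CK\sqrt n\big)\,b .
\]
Since $K=C\log(n+1)$, this is at most $-nb/2$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
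Take $\beta_*=n_0+3$, and use Lemma~\ref{lem:raise} to pass to dimension $\lceil\beta\rceil-3$. If $\beta$ is an integer, Proposition~\ref{prop:int} applies. Otherwise the new dimension is at least $n_0$, and Proposition~\ref{prop:real} applies. In both cases $\cE\ge0$.

If $\cE=0$, then $\eta=0$ in the new dimension, so the new function $\Lambda$ is affine on an interval. By Lemma~\ref{lem:raise} and analyticity, the original $\Lambda$ is affine on $(0,\infty)$, and we may assume $\Lambda\equiv0$. Then $h(X)=h(P)$ and $\min\varphi=\lim_{q\to\infty}I(q)^{-1/q}=1$, whence $\|f\|=\|f_P\|$. Now $\cE=0$ means $L_f=L_{f_P}$, and Theorem~\ref{thm:iso} identifies $X$. The converse follows from the affine invariance of $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
If $\beta\ge\beta_*$, then $D(X)\le D(P)$. If $\beta<\beta_*$, the trivial bound $h(X)\ge\log\|f\|^{-1}$ and Theorem~\ref{thm:iso} give
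\[
D(X)\le D(P)+h(P)+\log\|f_P\|=D(P)+\beta\sum_{i=1}^n\frac1{\beta-i}\le D(P)+\frac{\beta_*^2}2 .
\]
By \eqref{DP} below, $0\le D(P)-n\gamma(k)\le\frac12\log2$. This proves both the inequality and the optimality of $\gamma(k)$.
\end{proof}

\section{Discussion}\label{sec:disc}

The left inequality in \eqref{chain} extends to the R\'enyi entropies $h_p(X)=\frac1{1-p}\log\int f^p$. Indeed, for $p>n/\beta$,
\[
h_p(X)-h_p(P)=\Lambda(k)-\beta\,\frac{\Lambda(p\beta-n)-\Lambda(k)}{p\beta-\beta},
\]
which is non-decreasing in $p$, as was noted in \cite{FLM}. Under the hypotheses of Theorem~\ref{thm:main}, the Pareto distribution therefore minimizes $h_p$ at fixed covariance for every $p\ge1$. For integer $\beta$, Proposition~\ref{prop:int} and Lemma~\ref{lem:raise} give the same conclusion down to $p=1-2/\beta$.

The statement one would most like to have is Theorem~\ref{thm:main} for all $n$ and all $\beta>n+2$, and we fall short of it. We conjecture that it holds, but our proof leaves out the non-integer exponents below $\beta_*$, which occur in finitely many dimensions. For these we have the sharp Theorem~\ref{thm:iso}, and the entropy bound only up to a universal additive constant. The obstacle is the last line of the proof of Proposition~\ref{prop:real}, where a loss of order $K\sqrt n$ has to be absorbed by a gain of order $n$; a similar loss appears in Lemma~\ref{lem:crude}. We have not computed a value for $\beta_*$.

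\appendices
\section{Covariance and entropy of the Pareto distribution}

The vector $P$ has the law of $(E_1,\dots,E_n)/\Gamma_k$, where the $E_i$ are standard exponential and all the variables are independent. Since $\E\Gamma_k^{-1}=1/(k-1)$ and $\E\Gamma_k^{-2}=1/((k-1)(k-2))$, we have, with $\mathbf 1=(1,\dots,1)$,
\[
\Cov(P)=\frac1{(k-1)(k-2)}\Big(\Id+\frac{\mathbf 1^{\otimes2}}{k-1}\Big),\qquad
\det\Cov(P)=\frac{\beta-1}{(k-1)^{n+1}(k-2)^n}.
\]
From $I(q)=\Gamma(q-n)/\Gamma(q)$ we get
\[
h(P)=\log\frac{\Gamma(k)}{\Gamma(\beta)}+\beta\big(\psi(\beta)-\psi(k)\big)=n\big(1-\psi(k)\big)+\int_k^\beta\big(x\psi'(x)-1\big)\,dx .
\]
Therefore
\[
D(P)=n\gamma(k)+\int_k^\beta\Big[\frac1{2(x-1)}-\big(x\psi'(x)-1\big)\Big]dx .
\]
The classical bounds $\frac1x+\frac1{2x^2}<\psi'(x)<\frac1{x-1/2}$ place the integrand between $0$ and $\frac1{2(x-1)}-\frac1{2x}$. Hence
\begin{equation}\label{DP}
0\le D(P)-n\gamma(k)\le\frac12\log\frac k{k-1}.
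\end{equation}

\end{document}
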